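# A short proof of the Lax formulation for harmonic maps to a moduli space of bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derryberry proved that a map from a disc to a certain moduli space of $G$-bundles on a curve solves the Costello–Yamazaki $\sigma$-model if and only if an associated family of connections is flat. We give a short, coordinate-free proof. The metric and the three-form both come from one bilinear form $E$. Up to sign, the two components of the Lax connection are the momenta of the Lagrangian $E(\partial_1a,\partial_2a)$, and their commutator is its derivative with respect to the field $a$. The three terms of the Euler–Lagrange equation are therefore the three terms of the curvature.

## 1. Introduction

### Previous work

Costello and Yamazaki [CY, §15] obtained the model and its Lax connection from four-dimensional Chern–Simons theory, by a physical argument. That route has three steps:

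1. Set up and vary a four-dimensional action with singular boundary conditions.
2. Eliminate two components of the gauge field.
3. Identify what remains with a $\sigma$-model.

The reduction was developed further in genus zero in [DLMV, BSV1]. Benini, Schenkel and Vicedo [BSV2] gave a rigorous perturbative version, including higher genus, using homotopy transfer of $L_\infty$-algebras. In [BCSV] the transferred action is computed for the principal chiral model with Wess–Zumino term.

Derryberry [D, §8] stated the result as a theorem about an explicit metric $g$ and three-form $\Omega$, in every genus. His is the only direct proof of that statement I know. He expands $\bar\partial^{-1}$ in a series, computes the Christoffel symbols, splits the curvature into symmetric and antisymmetric parts, and matches three families of coefficients. This identifies the equations of motion with the vanishing of finitely many integrals of the curvature. Deducing that the curvature itself vanishes requires a further argument, such as meromorphy and Serre duality, which is left implicit there.

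### What is new

The theorem is Derryberry's, and the contribution here is a simpler proof of it in full generality. The point is that one formula,

$$\delta_ZE(X,Y)=\int_C\omega\wedge\big\langle[\bar\partial_1^{-1}X,\bar\partial_2^{-1}Y],Z\big\rangle ,$$

does two jobs. Its antisymmetrisation shows that the skew part of $E$ is a primitive of $\Omega$. Without antisymmetrisation, it is the commutator term of the curvature.

Compared with [D], this removes the Christoffel symbols, the coefficient matching and the separate proof that $d\Omega=0$. We also test the curvature against all $(0,1)$-forms, so neither its meromorphy nor Serre duality is needed. Compared with the Chern–Simons route, steps 1 and 2 disappear, because the formula that accomplishes step 3 already gives the variation.

Several ingredients are borrowed. The idea of treating the $\bar\partial$-operator as the field, whose variation should impose flatness, is from [CY]. Our Lagrangian is what their reduction produces, up to normalisation and a total derivative. The adjointness identity (7), the derivative of $\bar\partial^{-1}$ and the Stokes argument of Lemma 2 appear in [D]. All of these are proved below where needed, and no result of the papers above is assumed.

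## 2. The statement

### The moduli space

Let $C$ be a compact Riemann surface of any genus. Let $\omega$ be a meromorphic one-form on $C$ with simple zeros and double poles. Write

$$\operatorname{div}\omega=P_1+P_2-2Q=D_1+D_2,\qquad D_r=P_r-Q,$$

where the zeros are split into two divisors $P_1,P_2$ of equal degree. The divisor $Q$ may be empty. Let $C_0$ be the complement of the zeros and poles.

Let $G$ be a complex linear algebraic group whose Lie algebra has a nondegenerate invariant symmetric form $\langle\,,\rangle$. Let $\mathcal M$ be the moduli space of $G$-bundles $P$ on $C$, trivialised over $Q$, such that

$$H^\bullet(C,\mathfrak g_P(D_1))=H^\bullet(C,\mathfrak g_P(D_2))=0. \tag{1}$$

Fix $P\in\mathcal M$. Write $\Gamma(D)$ for the smooth sections of $\mathfrak g_P(D)$. Near a point where $D$ has multiplicity $m$, such a section is $z^{-m}$ times a smooth section, and $\bar\partial$ acts on the smooth factor.

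Let $\mathcal A=\Omega^{0,1}(C,\mathfrak g_P(-Q))$. Each $a\in\mathcal A$ deforms $P$ to a framed bundle $P_a$, with operator $\bar\partial_a=\bar\partial+[a,\cdot\,]$. The spaces $\Gamma(D)$ and $\mathcal A$ do not depend on $a$.

We only let $a$ vary in a finite-dimensional complex subspace $N\subset\mathcal A$, and we write $N^\circ$ for the open subset on which $P_a$ satisfies (1). The definition of the model rests on two standard facts.

- **Dolbeault description of the moduli space.** The map $\pi:N^\circ\to\mathcal M$, $a\mapsto P_a$, is holomorphic. Its differential sends $Z$ to its class $[Z]$ in $T_{P_a}\mathcal M=\mathcal A/\bar\partial_a\Gamma(-Q)$. If $N$ is a complement to $\bar\partial\Gamma(-Q)$, then $\pi$ is a local chart at $P$ (an orbifold chart if $P$ has automorphisms).

- **Inverting $\bar\partial_a$.** By (1) and Dolbeault's theorem, $\bar\partial_a:\Gamma(D_r)\to\Omega^{0,1}(C,\mathfrak g_P(D_r))$ is bijective for $a\in N^\circ$. The inverse is holomorphic in $a$, because by ellipticity $\bar\partial_a$ is an affine family of isomorphisms of Sobolev spaces $W^{k+1}\to W^k$ for every $k$.

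For $X\in\mathcal A$, define $\alpha X\in\Gamma(D_1)$ and $\beta X\in\Gamma(D_2)$ by

$$\bar\partial_a(\alpha X)=X=\bar\partial_a(\beta X).$$

The operators $\alpha$ and $\beta$ depend on $a$. They are the $\bar\partial_1^{-1}$ and $\bar\partial_2^{-1}$ of [D].

For a section $u$ and a $(0,1)$-form $X$, put

$$(u,X)=\int_C\omega\wedge\langle u,X\rangle .$$

This pairing does not depend on $a$. Whenever we use it, the divisors twisting $u$ and $X$ add up to at most $\operatorname{div}\omega$, so the integrand is smooth on all of $C$.

### The $\sigma$-model

The metric and three-form of [D, §§3–4] are

$$g(X,Y)=(\alpha X,Y)+(\alpha Y,X), \tag{2}$$

$$\Omega(X_1,X_2,X_3)=\sum_{s\in S_3}\operatorname{sgn}(s)\,\big([\alpha X_{s(2)},\beta X_{s(3)}],X_{s(1)}\big). \tag{3}$$

We have rewritten the summand in (3) using invariance: $\langle[X,u],v\rangle=\langle[u,v],X\rangle$. Lemma 2 checks that these formulas define tensors on $\mathcal M$ and that $\Omega$ is closed.

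Let $\Sigma$ be a disc with null coordinates $t_1,t_2$, and put $\partial_r=\partial/\partial t_r$. The action of a smooth map $\sigma:\Sigma\to\mathcal M$ is

$$S[\sigma]=2\int_\Sigma g(\partial_1\sigma,\partial_2\sigma)\,dt_1dt_2+2\int\tilde\sigma^*\Omega . \tag{4}$$

The last integral is the usual Wess–Zumino term, taken over an extension $\tilde\sigma$ of $\sigma$. Only its first variation matters, and this is $\int_\Sigma\Omega(\delta\sigma,\partial_1\sigma,\partial_2\sigma)\,dt_1dt_2$. Section 4 checks that (4) has the normalisation of [D].

The Euler–Lagrange covector $\mathcal E_t\in T^*_{\sigma(t)}\mathcal M$ is defined by

$$\delta S=\int_\Sigma\mathcal E(\delta\sigma)\,dt_1dt_2$$

for compactly supported variations. The equations of motion are $\mathcal E=0$.

### The Lax connection

Using a chart, write locally $\sigma=\pi\circ a$ with $a=a(t_1,t_2)\in N^\circ$. The connection of [D, §§6–7] is

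$$D(\sigma)=d+U\,dt_1+V\,dt_2,\qquad U=\alpha(\partial_1a),\quad V=\beta(\partial_2a).$$

It is a family of connections on $\Sigma$, parametrised by $z\in C_0$. Its curvature is $F\,dt_1\wedge dt_2$, where

$$F=\partial_1V-\partial_2U+[U,V].$$

**Theorem.** *A field $\sigma$ satisfies the equations of motion if and only if $D(\sigma)$ is flat for every $z\in C_0$. More precisely, for every field $\sigma$, every $t$ and every $Z\in\mathcal A$,*

$$\mathcal E_t([Z])=4\,(F(t),Z). \tag{5}$$

## 3. The proof

If $h$ is a function such that $h\omega$ is smooth on $C$, then Stokes' theorem gives $\int_C\omega\wedge\bar\partial h=-\int_Cd(h\omega)=0$. Taking $h=\langle u,v\rangle$, we get

$$(u,\bar\partial_av)=-(v,\bar\partial_au)\qquad\text{for }u\in\Gamma(D_1),\ v\in\Gamma(D_2). \tag{6}$$

Define a bilinear form on $\mathcal A$, depending on $a$, by

$$E(X,Y)=(\alpha X,Y).$$

Write $\delta_Z$ for the derivative with respect to $a$ in the direction $Z$.

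**Lemma 1.** *For fixed $X,Y,Z\in\mathcal A$,*

$$E(X,Y)=(\alpha X,Y)=-(\beta Y,X), \tag{7}$$

$$\delta_ZE(X,Y)=([\alpha X,\beta Y],Z). \tag{8}$$

*Proof.* Equation (7) is (6) with $u=\alpha X$ and $v=\beta Y$.

For (8), let $u=\delta_Z(\alpha X)\in\Gamma(D_1)$. Differentiating $\bar\partial_a(\alpha X)=X$ gives $\bar\partial_au=-[Z,\alpha X]$. By (6) and invariance,

$$\delta_ZE(X,Y)=(u,\bar\partial_a\beta Y)=(\beta Y,[Z,\alpha X])=([\alpha X,\beta Y],Z).\qquad\square$$

Let $B$ be the two-form $B(X,Y)=E(X,Y)-E(Y,X)$. By (8), the summand in (3) is $\operatorname{sgn}(s)\,\delta_{X_{s(1)}}E(X_{s(2)},X_{s(3)})$. So (3) is the cyclic sum of $\delta_{X_1}B(X_2,X_3)$, which is $dB(X_1,X_2,X_3)$. Together with (2), this gives, on every $N^\circ$,

$$\Omega=dB,\qquad g+B=2E. \tag{9}$$

**Lemma 2 (the model is well defined).** *Formulas (2) and (3) depend only on the classes of their arguments in $T_{P_a}\mathcal M$. They therefore define tensors on $\mathcal M$, whose pullbacks by $\pi$ are given by the same formulas. The form $\Omega$ is closed.*

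*Proof.* Let $\phi\in\Gamma(-Q)$. Then $\alpha\bar\partial_a\phi=\beta\bar\partial_a\phi=\phi$. By (7),

$$g(\bar\partial_a\phi,Y)=(\phi,Y)-(\phi,Y)=0.$$

Also $\Omega(\bar\partial_a\phi,X,Y)=R(X,Y)-R(Y,X)$, where

$$\begin{aligned}
R(X,Y)&=([\alpha X,\beta Y],\bar\partial_a\phi)-([\phi,\beta Y],X)-([\alpha X,\phi],Y)\\
&=\int_C\omega\wedge\bar\partial\big\langle[\alpha X,\beta Y],\phi\big\rangle=0 .
\end{aligned}$$

Closedness follows from (9) in a chart. $\square$

*Proof of the theorem.* Work on a small disc where $\sigma=\pi\circ a$. Let $\xi=fZ$, where $Z\in\mathcal A$ and $f$ is a smooth function with compact support in that disc. Enlarge $N$ to contain $Z$ and consider the variation $\pi\circ(a+\varepsilon\xi)$. It has $\delta\sigma=f[Z]$.

Since $\Omega=dB$, Stokes' theorem shows that the Wess–Zumino integral has the same variation as $\int B(\partial_1a,\partial_2a)\,dt_1dt_2$. Using (9), then Lemma 1, then integration by parts in $t$, we obtain

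$$\begin{aligned}
\tfrac14\,\delta S&=\delta\int E(\partial_1a,\partial_2a)\,dt_1dt_2\\
&=\int\Big\{E(\partial_1\xi,\partial_2a)+E(\partial_1a,\partial_2\xi)+(\delta_\xi E)(\partial_1a,\partial_2a)\Big\}\,dt_1dt_2\\
&=\int\Big\{-(V,\partial_1\xi)+(U,\partial_2\xi)+([U,V],\xi)\Big\}\,dt_1dt_2\\
&=\int\big(\partial_1V-\partial_2U+[U,V],\,\xi\big)\,dt_1dt_2 .
\end{aligned}$$

As $f$ is arbitrary, this proves (5).

If $F=0$, then $\mathcal E=0$, because every tangent vector has the form $[Z]$. Conversely, if $\mathcal E=0$, then $\int_C\omega\wedge\langle F(t),Z\rangle=0$ for every smooth $Z$ with compact support in $C_0$. Since $\omega$ has no zeros on $C_0$ and $\langle\,,\rangle$ is nondegenerate, $F(t)=0$ on $C_0$. $\square$

## 4. Conventions and complements

Nothing in this section is used in the proof.

**Normalisation.** In [D, §5] the action is written $\int\|d\sigma\|^2+\frac13\int\tilde\sigma^*\Omega$. The computations there use $\|d\sigma\|^2=2g(\partial_1\sigma,\partial_2\sigma)$. They take the pullback of $\Omega$ to be $\Omega_{ijk}\,d\sigma^i\wedge d\sigma^j\wedge d\sigma^k$, summed over all triples, which is six times ours. This gives (4).

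As a check, the standard coordinate form of the Euler–Lagrange covector of (4) is

$$-\tfrac12\mathcal E_k=2g_{ik}\,\partial_1\partial_2\sigma^i+\big(g_{kj,i}+g_{ik,j}-g_{ij,k}-\Omega_{ijk}\big)\,\partial_1\sigma^i\,\partial_2\sigma^j .$$

The right side is exactly the expression $\mathrm{EOM}_k$ at the end of [D, §5]. Taking $Z$ in (5) to be a coordinate vector $A_k$ recovers the final identity of [D, §8], namely $(F,A_k)=-\frac12\mathrm{EOM}_k$.

**Other signatures and real slices.** In a chart, (5) is an identity between holomorphic functions of $(\sigma,\partial_1\sigma,\partial_2\sigma,\partial_1\partial_2\sigma)$, and these data can be prescribed arbitrarily at a point. So (5) and the theorem also hold in Euclidean signature, with $\partial_1=\partial_w$ and $\partial_2=\partial_{\bar w}$, and for holomorphic or formal fields. They also hold for fields in a real slice of $\mathcal M$, because a complex-linear covector that vanishes on the real tangent space is zero.

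**$D(\sigma)$ does not depend on the lift $a$.** The equation $\bar\partial_aU=\partial_1a$ is gauge covariant. Two lifts of $\sigma$ are related by a $t$-dependent isomorphism of framed bundles. After transport by this isomorphism, the two versions of $U$ differ by a holomorphic section of $\mathfrak g_{P_a}(D_1)$, which vanishes by (1). The same argument applies to $V$ with $D_2$.

**$g$ is nondegenerate.** By (7), $g(X,Y)=(\alpha X-\beta X,Y)$. The form $\omega\,(\alpha X-\beta X)$ is a holomorphic section of $K_C\otimes\mathfrak g_{P_a}(Q)$, and the space of such sections is Serre dual to $T_{P_a}\mathcal M$. So $g(X,\cdot)=0$ forces $\alpha X=\beta X$. This section then lies in $\Gamma(D_1)\cap\Gamma(D_2)=\Gamma(-Q)$, and hence $[X]=0$.
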